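\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\iR}{\mathrm i\R}
\newcommand{\levy}{L\'evy }
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Cpos}{\C^{\Re>0}}
\newcommand{\Cneg}{\C^{\Re<0}}
\newcommand{\Cposc}{\C^{\Re\geq0}}
\newcommand{\Cnegc}{\C^{\Re\leq0}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmb}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\bv}{{\bs v}}
\newcommand{\bw}{{\bs w}}
\newcommand{\by}{{\bs y}}
\newcommand{\bpi}{{\bs\pi}}
\newcommand{\1}{{\bs 1}}
\newcommand{\0}{{\bs 0}}
\newcommand{\matI}{\mathbb I}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\Ed}{E_\downarrow}

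\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{First passage process of a Markov additive process\\ with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first passage process of a Markov additive process (MAP) with finitely many phases and arbitrary jumps in both directions. For spectrally negative MAPs, D'Auria, Ivanovs, Kella and Mandjes identified its law through the Jordan chains of the matrix exponent $F$. We remove the restriction on the jumps. The chains are replaced by null functions of $F$, which form a space of dimension equal to the number of phases and give the law by a single formula. No killing, moment or non-lattice assumption is needed. We then show that a finite Jordan normal form exists if and only if the upward jumps are matrix-exponential, and we compute it. The Jordan chains still determine the law when the upward jump densities are series of exponentials, whereas for bounded upward jumps they do so if and only if $\det F$ has maximal exponential growth. Finally, we prove that the Wiener--Hopf factorization of a MAP is unique up to a constant matrix.
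\end{abstract}

\noindent AMS 2020 Subject classification: Primary 60G51; Secondary 60J25, 47A68\\
Keywords: Markov additive processes; first passage; Jordan chains; Wiener--Hopf factorization

\section{Introduction}
A Markov additive process (MAP) is a \levy process whose characteristics are switched by a finite Markov chain. Such processes drive many queueing and risk models \cite[Ch.\ XI]{apq}, and they underlie the real self-similar Markov processes \cite{ddk}. A basic question in all these areas is when, where and in which phase the process first exceeds a given level. A MAP is specified by its matrix exponent $F(\al)$, so one would like to read the answer from $F$.

D'Auria, Ivanovs, Kella and Mandjes \cite{dikm} did this for \emph{spectrally negative} MAPs. In that case the phase at first passage is a Markov chain indexed by the level, with some generator $\Lambda$ and matrix of initial distributions $\Pi$. Their Theorem~3 states that
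\begin{equation}\label{eq:dikm}
\Lambda=-V_+\G V_+^{-1},\qquad \Pi=VV_+^{-1},
\end{equation}
where $(V,\G)$ collects the Jordan chains of $F$ in the right half-plane (with a chain at $0$ when passage is certain), and the submatrix $V_+$ is square and invertible. The absence of upward jumps is used twice. It makes $F$ analytic in the half-plane, and it removes the overshoot, leaving finitely many unknowns.

Our main result, Thm.~\ref{thm:main}, identifies the first passage process with \emph{no assumption on the jumps}. In general $F$ exists only on the imaginary axis and has no Jordan chains to offer. Their role is taken by \emph{null functions}: vector functions $\by$, analytic in the left half-plane, such that $F\by$ continues analytically to the right one. The three assertions of \cite[Thm.\ 3]{dikm}, namely a dimension count, an invertibility statement and a formula, then hold for every non-degenerate MAP.

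We also determine how far the Jordan chains themselves reach. A formula of the form~(\ref{eq:dikm}) holds exactly when the upward jumps are matrix-exponential (Thm.~\ref{thm:me}). With infinitely many chains, it is natural to expect that they determine the law whenever $F$ is meromorphic in the right half-plane. This is true for series of exponentials (Thm.~\ref{thm:series}), but false in general. For bounded upward jumps we give a necessary and sufficient condition (Thm.~\ref{thm:bounded}).

Several special cases are known. Phase-type upward jumps reduce to the spectrally negative case by fluid embedding \cite{breuer,jp}. That device is not available for matrix-exponential jumps; see \cite{ap} for a recent treatment of this difficulty for scale functions of \levy processes. For a single phase, the upward Wiener--Hopf factor is a product over zeros and poles when the jumps have rational transform \cite{lm}, when the process is meromorphic \cite{kkp}, and when the upward jumps are bounded \cite{kp}. Our theorems treat the corresponding classes of MAPs, where the factors do not commute.

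The Wiener--Hopf factorization of a MAP has been established in \cite{kaspi,ddk,ivanovs,dtw}. D\"oring, Trottner and Watson \cite[Section 5]{dtw} address its uniqueness in part, for killed processes with irreducible factors and for unkilled ones under additional assumptions. For unkilled \levy processes uniqueness is due to D\"oring, Savov, Trottner and Watson \cite{dstw}. Thm.~\ref{thm:wh} settles the question for all non-degenerate MAPs.

The plan is the following. Section 2 collects the analytic tools, and Section 3 contains the main result. In Section 4 we relate it to Jordan chains, and we apply this relation in Sections 5 and 6. Section 7 deals with the factorization.

Some words on the scope of the main result are in order. It characterizes the law through a linear problem, which is in general infinite-dimensional; by Thm.~\ref{thm:me} a finite normal form cannot be expected. Under killing, its second part is close to the classical description of hitting distributions by balayage \cite{bg}. Without killing $F$ is singular on the imaginary axis, possibly at infinitely many points, and the theorem states which conditions are needed there. The phase space is finite throughout; for spectrally negative MAPs with more general modulators see \cite{noba}.

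\subsection{MAP with Two-sided Jumps}
Let $J(\cdot)$ be an irreducible Markov chain on $E=\{1,\ldots,N\}$ with generator $(q_{ij})$ and stationary distribution $\bpi$. The level $X(\cdot)$ starts at $0$, and in phase $i$ it follows a \levy process $X_i$ with $\e e^{\al X_i(t)}=e^{\psi_i(\al)t}$. A change of phase from $i$ to $j$ comes with an independent jump of law $G_{ij}$. In phase $i$ the process is killed at rate $q_i\geq0$, and $\zeta$ denotes its lifetime. Nothing is assumed about $X_i$ and $G_{ij}$.

For a measure or distribution $\mu$ we write $\hat\mu(\al)=\int e^{\al y}\mu(\D y)$. The \emph{matrix exponent} has entries $F_{ii}(\al)=\psi_i(\al)+q_{ii}-q_i$ and $F_{ij}(\al)=q_{ij}\hat G_{ij}(\al)$ for $i\neq j$, and
\begin{equation}\label{eq:F}
\e[e^{\al X(t)};t<\zeta,J(t)]=e^{F(\al)t},\qquad \al\in\iR .
\end{equation}
In such matrix expressions rows refer to $J(0)$ and columns to the indicated phase. If all $q_i$ equal $q$, then $F$ is the matrix $F^q$ of \cite{dikm}. Let $\nu$ be the matrix of \emph{upward jump measures}: $\nu_{ii}$ is the \levy measure of $X_i$ and $\nu_{ij}=q_{ij}G_{ij}$ for $i\neq j$, both restricted to $(0,\infty)$.

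Put $Z=\{z\in\iR:\det F(z)=0\}$. If $z\in\iR$ and $F(z)\bv=\0$ with $\bv\neq\0$, then $v_i=\e_i[e^{zX(t)}v_{J(t)};t<\zeta]$. Taking $i$ with $|v_i|$ maximal and using irreducibility, we find that there is no killing, that all $|v_j|$ are equal, and that
\begin{equation}\label{eq:lattice}
e^{zX(t)}v_{J(t)}=v_{J(0)}\quad\text{for all }t\geq0\text{ a.s.}
\end{equation}
Conversely, (\ref{eq:lattice}) implies $F(z)\bv=\0$. Such relations can be multiplied and conjugated, so $Z$ is empty under killing and is a closed subgroup of $\iR$ otherwise. We exclude only the \emph{degenerate} case $Z=\iR$, in which there is no killing and $X(t)=0$ whenever $J(t)=J(0)$. Thus $Z$ is empty, $\{0\}$, or a lattice.

For a matrix function $A$ let $A^\sharp(\al)=\Delta_\bpi^{-1}A(-\al)^\top\Delta_\bpi$, where $\Delta_\bpi=\diag(\bpi)$. Then $(AB)^\sharp=B^\sharp A^\sharp$ and $A^{\sharp\sharp}=A$. The matrix $F^\sharp$ is the exponent of the \emph{dual} MAP, obtained by reversing time and changing the sign of the level. Objects attached to the dual carry the subscript $*$.

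\subsection{First Passage Process}
For $x\geq0$ let $\tau_x=\inf\{t<\zeta:X(t)>x\}$. The law of the first passage process is given by the matrices of measures
\[
P_x(\D y)=\p(X(\tau_x)-x\in\D y,\ \tau_x<\infty,\ J(\tau_x)),\qquad y\geq0 .
\]
The transform of $\tau_x$ is obtained by varying the killing rates. Since $\tau_x$ is right-continuous in $x$, so is $\hat P_x(\al)$ for $\Re\al\leq0$.

Let $E_+$ be the set of phases $i$ with $\p_i(\tau_0=0)=1$, let $N_+=|E_+|$, and let $\Ed=E\setminus E_+$. For $i\in\Ed$ this probability is $0$, by Blumenthal's law. For a spectrally negative MAP these are the sets of \cite{dikm}. A subscript $+$ restricts a vector or matrix to the rows in $E_+$. If $X(\tau_x)=x$, then the level exceeds $x$ immediately after $\tau_x$. By the strong Markov property, the columns of $P_x(\{0\})$ in $\Ed$ therefore vanish.

Without killing, $\p_i(\sup X=\infty)$ is harmonic for $J$. Hence it is constant in $i$, and equals $0$ or $1$ by L\'evy's zero-one law. We say that \emph{passage is certain} if there is no killing and this probability is $1$. In all other cases the mass of $P_x$ tends to $0$ as $x\to\infty$. When the asymptotic drift $\kappa$ exists, passage is certain exactly when there is no killing and $\kappa\geq0$ \cite[Prop.\ XI.2.10]{apq}. If passage is certain, then (\ref{eq:lattice}) gives
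\begin{equation}\label{eq:certain}
\hat P_x(z)\bv=e^{-zx}\bv\qquad\text{for }z\in Z,\ \bv\in\ker F(z).
\end{equation}

\section{Preliminaries}
Limits $\al\to\pm\infty$ are taken along the real axis, and $\|\cdot\|$ is the maximal absolute row sum.

Let $A$ be a square matrix function, analytic near $\lmb$, with $\det A\not\equiv0$. Vectors $\bv_0\neq\0,\bv_1,\ldots,\bv_{n-1}$ form a \emph{Jordan chain} of $A$ at $\lmb$ if $\bs\phi(\al)=\sum_i\bv_i(\al-\lmb)^i$ satisfies $A\bs\phi=O((\al-\lmb)^n)$. An analytic matrix function $g$ \emph{annihilates} this chain if $g\bs\phi=O((\al-\lmb)^n)$. There is a \emph{canonical system} of chains \cite{gr}: their first vectors form a basis of $\ker A(\lmb)$, and their lengths add up to the order of $\lmb$ as a zero of $\det A$.

The corresponding \emph{Jordan pair} $(V,\G)$ consists of the matrix $V$ listing all these vectors and the matrix $\G$ with one Jordan block, of eigenvalue $\lmb$, for each chain. For an entire scalar function $f$, the first $n$ Taylor coefficients of $f\bs\phi$ are the matching columns of $Vf(\G)$. So $\sum_lf_l(\al)M_l$, with constant matrices $M_l$, annihilates the system exactly when $\sum_lM_lVf_l(\G)=0$. The next lemma is standard.

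\begin{lemma}\label{lem:divide}
Let $g$ be analytic near $\lmb$. Then $gA^{-1}$ is analytic at $\lmb$ if and only if $g$ annihilates a canonical system of Jordan chains of $A$ at $\lmb$.
\end{lemma}
\begin{proof}
Take the functions $\bs\phi_k$ of the system, of lengths $n_k$, as columns of a matrix $\Phi$. Add constant columns, with $n_k=0$, so that $\Phi(\lmb)$ is invertible. Then $A\Phi=\Psi D$ with $D=\diag((\al-\lmb)^{n_k})$ and $\Psi$ analytic. Comparing the orders of the determinants shows that $\Psi(\lmb)$ is invertible. The claim follows from $gA^{-1}=g\Phi D^{-1}\Psi^{-1}$.
\end{proof}

We call a function \emph{moderate} on $\Cpos$, on $\Cneg$, or on both, if its norm is at most $c(|\al|+1/|\Re\al|)^k$ there for some $c,k\geq1$. The following form of Liouville's theorem rests on a classical subharmonicity argument.

\begin{lemma}\label{lem:liouville}
Let a matrix function $r$ be continuous on $\C\setminus Z$, and analytic and moderate off $\iR$. Then $r$ is meromorphic in $\C$, with poles only in $Z$. If it has no poles, then it is a polynomial. If, in addition, $r(\al)/|\al|$ has finite entrywise non-negative limits as $\al\to+\infty$ and as $\al\to-\infty$, then $r$ is constant.
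\end{lemma}
\begin{proof}
We may assume that $r$ is scalar. By Morera's theorem it is analytic off $Z$, so $|r|^{1/(2k)}$ is subharmonic there. The mean of $|\Re\al|^{-1/2}$ over any disc of radius $\delta$ is $O(\delta^{-1/2})$. Hence
\[
|r(\al)|\leq c'(1+|\al|+1/\delta)^k
\]
whenever $r$ is analytic in the disc of radius $\delta\leq1$ around $\al$. Near $z\in Z$ take $\delta=|\al-z|/2$ to see that $z$ is at worst a pole. If there are no poles, take $\delta=1$ to see that $r$ is a polynomial. Under the last assumption its degree is at most one, and its linear coefficient is both non-negative and non-positive.
\end{proof}

A function is of \emph{bounded type} in a half-plane if it is a quotient of bounded analytic functions there. Put $\sigma(f)=\limsup_{\al\to+\infty}\al^{-1}\log|f(\al)|$. The following classical facts are needed in Sections 4--6 only. See \cite[Ch.\ 1]{debranges}, \cite[Lecture 16]{levin}, \cite[Ch.\ 6]{boas} and \cite[Ch.\ 7]{hormander}, respectively.

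\begin{proposition}\label{prop:classical}\mbox{}
\begin{itemize}
\item[(i)] The functions of bounded type in a half-plane form a field. It contains the analytic functions that are polynomially bounded or have non-negative imaginary part. For non-zero analytic functions of bounded type in $\Cpos$, $\sigma$ is finite and $\sigma(fg)=\sigma(f)+\sigma(g)$.
\item[(ii)] (Krein) An entire function $f$ of bounded type on both sides of a line is of exponential type. If the line is $\R$, then $\sigma(f)\leq0$.
\item[(iii)] (Phragm\'en--Lindel\"of) An entire function $f$ of exponential type that is bounded on $\{\Re\al\leq-1\}$ and has $\sigma(f)\leq0$ is constant.
\item[(iv)] (Paley--Wiener--Schwartz) If $u\neq0$ is a compactly supported distribution, then $\sigma(\hat u)$ is the right endpoint of its support. A function that is continuous and polynomially bounded on $\Cposc$ and analytic in $\Cpos$ is the transform of a tempered distribution supported in $(-\infty,0]$.
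\end{itemize}
\end{proposition}

\section{Identification of the First Passage Law}
\begin{definition}
A \emph{null function} of $F$ is a function $\by$ with values in $\C^N$, continuous on $\Cnegc\setminus Z$ and analytic in $\Cneg$, with $\|\by(\al)\|\leq c(1+1/|\Re\al|)$, such that
\begin{itemize}
\item[(N1)] $F\by$ extends from $\iR\setminus Z$ to a function that is continuous and polynomially bounded on $\Cposc$ and analytic in $\Cpos$;
\item[(N2)] $\by_+(\al)\to\0$ as $\al\to-\infty$;
\item[(N3)] unless passage is certain, $\eps\by(z-\eps)\to\0$ as $\eps\downarrow0$ for every $z\in Z$.
\end{itemize}
\end{definition}
For a spectrally negative MAP, the columns of $V(\al\matI-\G)^{-1}$ and the constant unit vectors $\bs e_j$, $j\in\Ed$, are null functions. So this notion extends that of a Jordan chain.

\begin{definition}
Fix $x\geq0$. An $N\times N$ matrix $\mu$ of finite complex measures on $[0,\infty)$ is \emph{admissible} if the columns of $\mu(\{0\})$ in $\Ed$ vanish and, when passage is certain, $\hat\mu(z)\bv=e^{-zx}\bv$ for all $z\in Z$ and $\bv\in\ker F(z)$. A row of such measures is \emph{null-admissible} if the same holds with $\hat\mu(z)\bv=0$ as the last equation.
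\end{definition}

\begin{theorem}\label{thm:main}
The following holds for every non-degenerate MAP.
\begin{itemize}
\item[(i)] The null functions of $F$ form a vector space of dimension $N$. If the columns of $Y$ are a basis, then $Y(\al)$ is invertible for all $\al\in\Cneg$, and
\begin{equation}\label{eq:main}
\int_0^\infty e^{\beta x}\hat P_x(\al)\,\D x=\frac{Y(\beta)Y(\al)^{-1}-\matI}{\beta-\al},\qquad \al,\beta\in\Cneg,\ \al\neq\beta .
\end{equation}
\item[(ii)] For each $x\geq0$, $P_x$ is the only admissible $\mu$ for which
\begin{equation}\label{eq:quotient}
\big(\hat\mu(\al)-e^{-\al x}\matI\big)F(\al)^{-1}
\end{equation}
extends from $\iR\setminus Z$ to a function that is continuous on $\Cposc\setminus Z$, and analytic and moderate in $\Cpos$.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas. Lemmas~\ref{lem:K} and~\ref{lem:factor} are versions of the Pecherskii--Rogozin identity \cite{pr} and of the factorization in \cite{kaspi,ddk,ivanovs,dtw}. We prove them in a normalization that needs no local times. Put $p(x)=\hat P_x(-1)$, $m=\int_0^\infty e^{-x}P_x\,\D x$, and
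\begin{align*}
K(\al)&=\matI-(1+\al)\hat m(\al),&&\al\in\Cnegc,\\
B_x(\al)&=p(x)-e^{-\al x}\matI-(1+\al)\int_0^xe^{-\al(x-s)}p(s)\,\D s,&&\al\in\C.
\end{align*}
Then $K(-1)=\matI$ and $\|K(\al)\|\leq2+|\al|$, while $B_x$ is entire and is $O(1+|\al|)$ on $\Cposc$.

\begin{lemma}\label{lem:K}
For $\al\in\Cneg$ the matrix $K(\al)$ is invertible, with
\begin{equation}\label{eq:Kinv}
K(\al)^{-1}=\matI+(1+\al)\int_0^\infty e^{\al s}p(s)\,\D s,\qquad\|K(\al)^{-1}\|\leq1+\frac{|1+\al|}{|\Re\al|}.
\end{equation}
Moreover, $(\ref{eq:main})$ holds with $Y=K^{-1}$, and
\begin{equation}\label{eq:BK}
\hat P_x(\al)-e^{-\al x}\matI=B_x(\al)K(\al),\qquad\al\in\Cnegc .
\end{equation}
Irreducibility of $J$ is not needed here.
\end{lemma}
\begin{proof}
Let $Y(\al)$ be the expression claimed for $K(\al)^{-1}$. The strong Markov property at $\tau_x$ gives
\[
p(x+s)=\int_{(s,\infty)}P_x(\D y)e^{-(y-s)}+\int_{[0,s]}P_x(\D y)\,p(s-y).
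\]
Multiply by $(1+\al)e^{\al s}$ and integrate over $s>0$. The right side becomes $\hat P_x(\al)Y(\al)-p(x)$, and the left side becomes
\[
e^{-\al x}(Y(\al)-\matI)-(1+\al)\int_0^xe^{-\al(x-s)}p(s)\,\D s .
\]
Thus $(\hat P_x(\al)-e^{-\al x}\matI)Y(\al)=B_x(\al)$. Direct integration shows that
\begin{equation}\label{eq:intB}
\int_0^\infty e^{\beta x}B_x(\al)\,\D x=\frac{Y(\beta)}{\beta-\al},\qquad\Re\beta<\Re\al<0 .
\end{equation}
Integrating the previous identity against $e^{-x}\D x$ and using $Y(-1)=\matI$, we get $K(\al)Y(\al)=\matI$ for $-1<\Re\al<0$, hence on $\Cneg$. This proves (\ref{eq:Kinv}), and (\ref{eq:BK}) follows, on $\iR$ by continuity. Finally, (\ref{eq:BK}), (\ref{eq:intB}) and analytic continuation in $\beta$ give (\ref{eq:main}).
\end{proof}

\begin{lemma}\label{lem:boundary}\mbox{}
\begin{itemize}
\item[(i)] As $\al\to-\infty$, $K(\al)/|\al|$ tends to a non-negative matrix whose columns in $\Ed$ vanish, and $K(\al)^{-1}$ tends to a matrix whose rows in $E_+$ vanish.
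\item[(ii)] If passage is certain, then $\ker F(z)\subset\ker K(z)$ for $z\in Z$. Otherwise $K(0)$ is invertible, and $\eps K(z-\eps)^{-1}\to0$ as $\eps\downarrow0$ for $z\in\iR$.
\end{itemize}
\end{lemma}
\begin{proof}
The limits in (i) are $m(\{0\})$ and, by (\ref{eq:Kinv}) and right-continuity, $\matI-p(0)$. They have the stated properties by Section 1.2. If passage is certain and $F(z)\bv=\0$, then (\ref{eq:certain}) gives $(1+z)\hat m(z)\bv=\bv$. Otherwise $p(x)\to0$ as $x\to\infty$, so the last limit follows from (\ref{eq:Kinv}). In this case all row sums of $\hat m(0)$ are less than $1$, so $K(0)$ is invertible.
\end{proof}

With $\overline X(t)=\sup_{s\leq t}X(s)$, define
\begin{align*}
\rho_x(\D y)&=\int_0^\infty\p(X(t)-x\in\D y,\ t<\tau_x\wedge\zeta,\ J(t))\,\D t,\qquad y\leq0,\\
L(\al)&=\int_0^\infty\e\big[e^{-\overline X(t)-\al(\overline X(t)-X(t))};\ t<\zeta,\ J(t)\big]\,\D t .
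\end{align*}
The entries of $L$ are transforms of non-negative measures on $(-\infty,0]$. By Fubini's theorem,
\begin{equation}\label{eq:rhoL}
(1+\al)\int_0^\infty e^{-x}\hat\rho_x(\al)\,\D x=L(\al)
\end{equation}
whenever $\Re\al\geq0$ and $L(\Re\al)$ is finite.

\begin{lemma}\label{lem:factor}
The functions $L$ and $\hat\rho_x$ are finite on $\Cpos$, and $C=L(1)$ is invertible. With $H=K_*^\sharp C^{-1}$,
\begin{equation}\label{eq:factor}
F=-HK\ \text{ on }\iR,\qquad H^{-1}=L\ \text{ and }\ \hat\rho_x=-B_xL\ \text{ on }\Cpos .
\end{equation}
Both $\|L(\al)\|$ and $\|K(-\al)^{-1}\|$ are at most $c(1+1/\Re\al)$ for $\al\in\Cpos$.
\end{lemma}
\begin{proof}
\underline{Step 1} (with killing): Here $\zeta$ has finite mean, so $L$ and $\hat\rho_x$ are bounded and continuous on $\Cposc$. On $\iR$ the integral of (\ref{eq:F}) over $t$ equals $-F^{-1}$. Splitting it at $\tau_x$ gives $-F^{-1}=e^{\al x}(\hat\rho_x-\hat P_xF^{-1})$, that is,
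\[
\hat\rho_xF=\hat P_x-e^{-\al x}\matI .
\]
This is the martingale identity used in \cite{dikm}. By (\ref{eq:rhoL}) it yields $K=-LF$ on $\iR$. With (\ref{eq:BK}) we obtain $\hat\rho_x=-B_xL$ on $\iR$, and hence on $\Cpos$.

For the dual process we get $K_*^\sharp=-FL_*^\sharp$. Consequently
\begin{equation}\label{eq:three}
LK_*^\sharp=-KF^{-1}K_*^\sharp=KL_*^\sharp\qquad\text{on }\iR .
\end{equation}
The first expression is analytic in $\Cpos$, the last in $\Cneg$, and both are $O(1+|\al|)$. Divided by $|\al|$, they have non-negative limits at $+\infty$ and $-\infty$ respectively, by Lemma~\ref{lem:boundary}(i). By Lemma~\ref{lem:liouville} they equal a constant, which is $L(1)=C$.

\underline{Step 2} (without killing): Kill at rate $\eps$ in all phases and let $\eps\downarrow0$. The functions $K$, $K_*$ and $B_x$ converge pointwise to their unkilled versions. The middle expression in (\ref{eq:three}), taken at a point of $\iR\setminus Z$, shows that $C$ has a finite limit. So do $L=C(K_*^\sharp)^{-1}$, $L_*^\sharp=K^{-1}C$ and $\hat\rho_x=-B_xL$ in their open half-planes. These limits are the unkilled versions, by monotone convergence for real $\al$ and then by dominated convergence. Hence the three expressions in (\ref{eq:three}) again equal $C$, on $\Cpos$, $\iR\setminus Z$ and $\Cneg$ respectively.

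\underline{Step 3}: By the reflection principle, neither $\det K$ nor $\det K_*^\sharp$ vanishes on an interval of $\iR$. So both are non-zero at some point of $\iR\setminus Z$, and $C=-KF^{-1}K_*^\sharp$ is invertible. This gives $F=-HK$ on $\iR\setminus Z$, hence on $\iR$, and also $H^{-1}=L$. The bounds hold for real $\al$ by (\ref{eq:Kinv}). They extend to complex $\al$, because $K^{-1}=L_*^\sharp C^{-1}$ and the entries of $L(\al)$ and $L_*(\al)$ are dominated by their values at $\Re\al$.
\end{proof}

In particular $H$ and $K$ are invertible on $\iR\setminus Z$, so $L$ and $K^{-1}$ extend continuously to this set.

\begin{lemma}\label{lem:null}
Let $\mu$ be null-admissible and $r=\hat\mu K^{-1}$. Then $r$ is bounded on $\{\Re\al\leq-1\}$, $r(\al)\to0$ as $\al\to-\infty$, and $\eps r(z-\eps)\to0$ as $\eps\downarrow0$ for every $z\in Z$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:factor}. The second follows from Lemma~\ref{lem:boundary}(i), as $\hat\mu(\al)\to\mu(\{0\})$. If passage is not certain, the third follows from Lemma~\ref{lem:boundary}(ii). If it is certain, note that $\eps K(z-\eps)^{-1}$ is bounded. Any limit point $W$ satisfies $K(z)W=0$, hence $F(z)W=0$ by (\ref{eq:factor}), and so $\hat\mu(z)W=0$.
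\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The columns of $K^{-1}$ are null functions, by $FK^{-1}=-H$ and Lemmas~\ref{lem:boundary} and~\ref{lem:factor}. Conversely, let $\by$ be a null function. Define $r=K\by$ on $\Cnegc\setminus Z$, and $r=-L\,(F\by)$ on $\Cposc\setminus Z$, using the extension in (N1). The two definitions agree on $\iR\setminus Z$, so $r$ is meromorphic by Lemma~\ref{lem:liouville}.

Let $z\in Z$. As $\eps\by(z-\eps)$ is bounded, $r$ has at most a simple pole at $z$. Its residue is $-K(z)\bw$, where $\bw$ is any limit point of $\eps\by(z-\eps)$. If passage is not certain, then $\bw=\0$ by (N3). If it is certain, we use that $Hr=-F\by$ is bounded near $z$ in $\Cpos$. This forces $H(z)K(z)\bw=\0$, that is $F(z)\bw=\0$, and then $K(z)\bw=\0$ by Lemma~\ref{lem:boundary}(ii).

So $r$ has no poles and is a polynomial. By (N2) and Lemma~\ref{lem:boundary}(i), $r(\al)/|\al|\to\0$ as $\al\to-\infty$, so $r$ is constant. Hence the null functions are exactly the functions $K^{-1}\bv$ with $\bv\in\C^N$. Every basis is $K^{-1}$ times an invertible constant matrix, and (\ref{eq:main}) follows from Lemma~\ref{lem:K}.

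(ii) By Section 1.2, $P_x$ is admissible. For $\mu=P_x$ the function (\ref{eq:quotient}) equals $-B_xL$, which has the required properties. Now let $\mu$ be a row of the difference of two solutions, so that $\mu$ is null-admissible. Define $r=\hat\mu K^{-1}$ on the left and $r=-(\hat\mu F^{-1})H$ on the right. By Lemmas~\ref{lem:liouville} and~\ref{lem:null}, $r$ is a polynomial that tends to $0$ at $-\infty$. Thus $r=0$ and $\mu=0$.
\end{proof}

\section{The Jordan Equations}
Suppose that $\hat m$ extends meromorphically to $\C$. Then so do $K$ and, by (\ref{eq:BK}), $\hat P_x$, and $F=-HK$ extends meromorphically to $\Cpos$. We shall verify this assumption with the compensation formula for the jump at $\tau_x$, which reads
\begin{equation}\label{eq:compensation}
P_x=\rho_x*\nu\qquad\text{on }(0,\infty).
\end{equation}

Let $\hat\mu$ be meromorphic as well. For $\lmb\in\Cpos$ choose $n$ so that $(\al-\lmb)^nF$ and $(\al-\lmb)^n(\hat\mu-e^{-\al x}\matI)$ are analytic at $\lmb$. We say that $\mu$ satisfies the \emph{Jordan equations} if, for every such $\lmb$, the second function annihilates a canonical system of Jordan chains of the first. By Lemma~\ref{lem:divide} this says that (\ref{eq:quotient}) has no poles in $\Cpos$. When $\mu$ and $\nu$ have bounded support, the equations take the form
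\[
\int\mu(\D y)\,Ve^{\G(x+y)}=V\qquad\text{for every Jordan pair $(V,\G)$ of $F$ in }\Cpos .
\]
They hold for $\mu=P_x$, since (\ref{eq:quotient}) is then $-B_xL$. What they omit from Thm.~\ref{thm:main}(ii) is the growth condition, and the next result isolates it.

\begin{proposition}\label{prop:entire}
Let $\mu$ be null-admissible, let $\hat m$ and $\hat\mu$ be meromorphic in $\C$, and let $\hat\mu F^{-1}$ have no poles in $\Cpos$. Then $r=\hat\mu K^{-1}$ is entire. If its entries are of exponential type with $\sigma(r_i)\leq0$, then $\mu=0$.
\end{proposition}
\begin{proof}
The meromorphic function $r$ equals $-(\hat\mu F^{-1})H$ in $\Cpos$, so it has no poles there. It is continuous on $\Cnegc\setminus Z$, and Lemma~\ref{lem:null} excludes poles in $Z$. The last claim follows from Prop.~\ref{prop:classical}(iii) and Lemma~\ref{lem:null}.
\end{proof}

\section{Jordan Normal Form of $\Lambda$}
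The upward jumps are \emph{matrix-exponential} if
\begin{equation}\label{eq:me}
\nu(\D y)=Re^{Ty}S\,\D y,
\end{equation}
where $R,T,S$ are complex matrices of sizes $N\times d$, $d\times d$, $d\times N$, and the eigenvalues of $T$ lie in $\Cneg$. The representation need not be minimal, and $d=0$ is the spectrally negative case. The downward jumps remain arbitrary.

The function $F_0=F-\hat\nu=F+R(\al\matI+T)^{-1}S$ is the exponent of the MAP killed at its first upward jump. Hence
\[
\FF(\al)=\begin{pmatrix}F_0(\al)&R\\ S&\al\matI+T\end{pmatrix}
\]
is analytic in $\Cpos$, and $\det\FF=\det(\al\matI+T)\det F\not\equiv0$. This matrix imitates the fluid embedding of \cite{breuer,jp}, but it need not be the exponent of any process.

Collect the Jordan pairs of $\FF$ at all zeros of $\det\FF$ in $\Cpos$ into one pair $(\VV,\G)$. If passage is certain, add the column $\binom{\1}{-T^{-1}S\1}$ with eigenvalue $0$. Write $\VV=\binom VW$, where $V$ has $N$ rows, and put $\VV_+=\binom{V_+}W$.

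\begin{theorem}\label{thm:me}\mbox{}
\begin{itemize}
\item[(i)] Under $(\ref{eq:me})$, the matrices $\G$ and $\VV_+$ are square of order $N_++d$, and $\VV_+$ is invertible. With $\Lambda=-\VV_+\G\VV_+^{-1}$ and $\Pi=V\VV_+^{-1}$,
\begin{equation}\label{eq:normal}
P_x(\D y)=\Pi e^{\Lambda x}\begin{pmatrix}\matI_+\,\delta_0(\D y)\\ e^{Ty}S\,\D y\end{pmatrix},\qquad x\geq0 .
\end{equation}
\item[(ii)] Conversely, if the entries of the matrices $P_x$, $x\geq0$, span a finite-dimensional space of measures, then $\nu$ has the form $(\ref{eq:me})$.
\end{itemize}
\end{theorem}
For $d=0$, part (i) is \cite[Thm.\ 3]{dikm}. The proof does not use a prior count of the zeros.

\begin{proof}
\underline{Step 1} (the equations): Put $a_x=P_x(\{0\})$ and $b_x=\int\rho_x(\D u)Re^{-Tu}$. The integral converges by Lemma~\ref{lem:factor}. By (\ref{eq:compensation}), $P_x(\D y)=a_x\delta_0(\D y)+b_xe^{Ty}S\,\D y$. By (\ref{eq:rhoL}), $m$ has the same form, so $K$ is rational. Block elimination gives, for any $a$ and $b$,
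\begin{equation}\label{eq:block}
(a,b)\FF^{-1}=\big(\xi,\ (b-\xi R)(\al\matI+T)^{-1}\big),\qquad\xi=\big(a-b(\al\matI+T)^{-1}S\big)F^{-1}.
\end{equation}
For $(a,b)=(a_x-e^{-\al x}\matI,b_x)$ we have $\xi=-B_xL=\hat\rho_x$, and the second block equals
\[
\int\rho_x(\D u)\,R\int_0^{|u|}e^{Ts}e^{-\al(|u|-s)}\,\D s .
\]
Both blocks are analytic in $\Cpos$. By Lemma~\ref{lem:divide}, $(a_x-e^{-\al x}\matI,b_x)$ annihilates the chains of $\FF$, and so does the lower block row of $\FF$. Therefore
\begin{equation}\label{eq:system}
a_xV+b_xW=Ve^{-\G x},\qquad SV+W\G+TW=0 .
\end{equation}
The added column satisfies both equations too, by (\ref{eq:certain}). Only the columns of $a_x$ in $E_+$ can be non-zero, so the first left side is $M_x\VV_+$, where $M_x$ consists of these columns and $b_x$.

\underline{Step 2} (independence of the columns): Keep finitely many eigenvalues for the moment, and suppose that $\VV_+\bv=\0$. By (\ref{eq:system}), $Ve^{-\G x}\bv=\0$ for all $x\geq0$. Then $\bw(x)=We^{-\G x}\bv$ solves $\bw'=T\bw$ with $\bw(0)=\0$. Hence $\VV e^{-\G x}\bv=\0$ for all $x\geq0$. The vectors with this last property form a $\G$-invariant subspace. It contains no eigenvector of $\G$, because the first vectors of a canonical system are independent. So $\bv=\0$. In particular $\VV_+$ has at most $N_++d$ columns in total.

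\underline{Step 3} (independence of the rows): Let $(a,b)$ be a row vector with $a_j=0$ for $j\in\Ed$ and $aV+bW=0$. Put $\mu(\D y)=a\delta_0(\D y)+be^{Ty}S\,\D y$. If passage is certain, then $Z=\{0\}$. Indeed, otherwise $X$ takes values in a countable set by (\ref{eq:lattice}), and for $x$ outside this set $P_x$ would have atoms in $(0,\infty)$. As $\ker F(0)$ is spanned by $\1$, the added column shows that $\mu$ is null-admissible. If passage is not certain, this is immediate.

By Lemma~\ref{lem:divide}, both blocks in (\ref{eq:block}) are analytic in $\Cpos$, and the first is $\hat\mu F^{-1}$. The function $r$ of Prop.~\ref{prop:entire} is entire and rational, hence a polynomial, so $\mu=0$. Thus $a=0$ and $\xi=0$. Then $b(\al\matI+T)^{-1}$ is entire and vanishes at infinity, so $b=0$. We conclude that $\VV_+$ is invertible and $M_x=Ve^{-\G x}\VV_+^{-1}=\Pi e^{\Lambda x}$, which is (\ref{eq:normal}).

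\underline{Step 4} (the converse): Let $k$ be an entry of $K$. Multiply (\ref{eq:main}), with $Y=K^{-1}$, by $K(\beta)$ from the left. It follows that the functions $\al\mapsto(k(\al)-k(\beta))/(\al-\beta)$, $\beta\in\Cneg$, span a finite-dimensional space. A non-trivial linear relation among them, with distinct $\beta_l$, reads
\[
k(\al)\sum_l\frac{c_l}{\al-\beta_l}=\sum_l\frac{c_lk(\beta_l)}{\al-\beta_l}.
\]
So $K$ is rational, with poles only in $\Cpos$, and $F=-HK$ has finitely many poles there. The sum of its principal parts is the transform $\hat f$ of a density $f(y)=Re^{Ty}S$ on $(0,\infty)$. By Prop.~\ref{prop:classical}(iv), $F-\hat f$ is the transform of a distribution supported in $(-\infty,0]$. By the L\'evy--Khintchine formula, $F$ is the transform of a tempered distribution that equals $\nu$ on $(0,\infty)$. Hence $\nu(\D y)=f(y)\,\D y$.
\end{proof}

\section{Infinitely Many Jordan Chains}
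\subsection{Series of Exponentials}
Fix $0<\eta_1<\eta_2<\cdots$ with $\eta_k\to\infty$. An \emph{$\eta$-series} is a function $\sum_kb_ke^{-\eta_ky}$ on $(0,\infty)$ with complex coefficients such that $\sum_k|b_k|\eta_k^{-n}<\infty$ for some integer $n\geq1$. The jump densities of meromorphic \levy processes \cite{kkp} are of this form. So are the functions $e^y(e^y\pm1)^{-1-\gamma}$, whose multiples are the upward jump densities of the MAP underlying a $\gamma$-stable process \cite{deep}.

\begin{theorem}\label{thm:series}
Suppose that the entries of $\nu$ have $\eta$-series as densities. Then the same is true of $P_x$ on $(0,\infty)$, and $P_x$ is the only admissible measure of this kind that satisfies the Jordan equations.
\end{theorem}
\begin{proof}
Let $\nu$ have density $\sum_k\nu_ke^{-\eta_ky}$. By (\ref{eq:compensation}), $P_x$ has density $\sum_k\hat\rho_x(\eta_k)\nu_ke^{-\eta_ky}$, and $0\leq\hat\rho_x(\eta_k)\leq\hat\rho_x(\eta_1)$ entrywise. This gives the claim about $P_x$, and by (\ref{eq:rhoL}) it also holds for $m$.

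Let $\mu$ be a finite scalar measure on $[0,\infty)$ with an $\eta$-series as its density on $(0,\infty)$. In $\Cneg$ the $n$-th derivative of $\hat\mu$ is $n!\sum_kb_k(\eta_k-\al)^{-n-1}$. Hence $\hat\mu$ differs by a polynomial from
\[
\al^n\sum_k\frac{b_k\eta_k^{-n}}{\eta_k-\al}.
\]
This sum is meromorphic in $\C$. It is a linear combination of four sums with non-negative coefficients, whose imaginary parts have the sign of $\operatorname{Im}\al$. By Prop.~\ref{prop:classical}(i), $\hat\mu$ is of bounded type on both sides of $\R$.

Now let $\mu$ be a row of the difference of two solutions. The entries of $r=\hat\mu K^{-1}$ are entire by Prop.~\ref{prop:entire}, and they are of bounded type on both sides of $\R$. So $\mu=0$ by Prop.~\ref{prop:classical}(ii) and Prop.~\ref{prop:entire}.
\end{proof}

\subsection{Bounded Upward Jumps}
Suppose that upward jumps ending in phase $j$ have size at most $c_j\geq0$, that is, $\nu_{ij}(c_j,\infty)=0$ for all $i$. Then $F$ is analytic in $\Cpos$, the $j$-th columns of $P_x$ and $m$ are supported in $[0,c_j]$, and $K$ is entire. The criterion below parallels Verduyn Lunel's criterion for completeness of the eigenfunctions of a delay equation \cite{vl}. The idea of comparing the growth of a determinant with that of the adjugate comes from that theory.

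\begin{theorem}\label{thm:bounded}
Fix $x\geq0$. Among the admissible measures whose $j$-th column is supported in $[0,c_j]$ for every $j$, the Jordan equations have $P_x$ as their only solution if and only if
\begin{equation}\label{eq:type}
\limsup_{\al\to+\infty}\frac1\al\log|\det F(\al)|=c_1+\cdots+c_N .
\end{equation}
\end{theorem}
\begin{proof}
Both $H$ and $H^{-1}$ are polynomially bounded on $[1,\infty)$, so $\sigma(\det F)=\sigma(\det K)$. In $\Cposc$ the $j$-th column of $K$ is $O((1+|\al|)e^{c_j\Re\al})$. Hence $s=\sum_jc_j-\sigma(\det K)$ is non-negative and finite, and (\ref{eq:type}) says that $s=0$.

\underline{Step 1} (sufficiency): Let $s=0$, let $\mu$ be a row of the difference of two solutions, and put $r=\hat\mu K^{-1}$. The entries of $r$ are entire and of bounded type on both sides of $\iR$, hence of exponential type. By Cramer's rule, $r_i\det K$ is the determinant of $K$ with its $i$-th row replaced by $\hat\mu$. So $\sigma(r_i)+\sigma(\det K)\leq\sum_jc_j$ whenever $r_i\not\equiv0$. Thus $\sigma(r_i)\leq0$, and $\mu=0$ by Prop.~\ref{prop:entire}.

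\underline{Step 2} (necessity): Let $s>0$ and put $M(\al)=K(\al)\diag(e^{-c_j\al})$. Then $M$ is the transform of a distribution with compact support in $(-\infty,0]$, and $\sigma(\det M)=-s$. Since $\sigma(\det\adj M)=-(N-1)s>-Ns$, some entry of $\adj M$, say in row $i$, has $\sigma>-s$.

Let $w$ be the compactly supported row distribution with $\hat w=e^{s\al}\bs e_i^\top\adj M$. By Prop.~\ref{prop:classical}(iv), $w$ does not vanish on $(0,\infty)$, while $\hat wM=e^{s\al}(\det M)\bs e_i^\top$ is the transform of a distribution on $(-\infty,0]$. Both properties survive convolution with a mollifier supported in a short interval $[-\delta,0]$, so we may assume that $w$ is smooth.

Let $u\neq0$ be the restriction of $w$ to $[0,\infty)$. As $w-u$ is supported in $(-\infty,0]$, the product $\hat uM$ is still the transform of a distribution on $(-\infty,0]$. Integration by parts shows that $\hat uK=\hat\mu$, where
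\[
\mu=u(y)\,\D y+\big(u(0)\delta_0+(u'(y)-u(y))\,\D y\big)*m .
\]
This is a non-zero finite measure on $[0,\infty)$. Its $j$-th entry is supported in $[0,c_j]$, because $\hat\mu=\hat uM\diag(e^{c_j\al})$. It is null-admissible, by $\mu(\{0\})=u(0)m(\{0\})$ and Lemma~\ref{lem:boundary}(ii). Finally, $\hat\mu F^{-1}=-\hat uL$ has no poles in $\Cpos$. Adding $\mu$ to a row of $P_x$ gives a second solution.
\end{proof}

Condition (\ref{eq:type}) holds, for instance, if changes of phase carry no upward jumps and each $c_j>0$ is the right endpoint of the support of $\nu_{jj}$. This includes the \levy processes of \cite{kp}. When the condition fails, two different MAPs can share all their Jordan chains. Take
\[
F(\al)=e^\al\begin{pmatrix}\theta&1-\theta\\ \theta&1-\theta\end{pmatrix}-2\matI,\qquad0<\theta<1 .
\]
This is a Poisson process, killed at rate $1$, whose phase is resampled at each jump. Here $E_+=\emptyset$, $c_1=c_2=1$ and $\det F=2(2-e^\al)$. All zeros are simple with null vector $\1$, whatever the value of $\theta$. Yet each row of $P_0$ equals $\frac12(\theta,1-\theta)\delta_1$.

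With unbounded jumps the same can happen for $N=1$. For $0\leq\theta\leq\frac12$, the entire function $F(\al)=(e^\al-2)\exp(\theta e^\al)$ is the exponent of a killed compound Poisson process with $\nu(\{n\})=\theta^{n-1}(n-2\theta)/n!$ for $n\geq1$. Its zeros do not depend on $\theta$, but $P_0=\nu/2$ does. So the growth condition in Thm.~\ref{thm:main}(ii) cannot be dropped, even when $F$ is entire.

\section{Uniqueness of the Wiener--Hopf Factorization}
Call $A$ an \emph{ascending factor} if $-A$ is the matrix exponent of a MAP on $E$ with non-decreasing level. This MAP may be killed, and its background chain may be reducible. By \cite[Thm.\ 2.1]{dtw}, the suitably normalized ladder height processes provide ascending factors $A$ and $A_*$ with
\begin{equation}\label{eq:wh}
F=-A_*^\sharp A\qquad\text{on }\iR .
\end{equation}

\begin{theorem}\label{thm:wh}
Let $F$ be the exponent of a non-degenerate MAP $(X,J)$, and let $A$ and $A_*$ be any ascending factors satisfying $(\ref{eq:wh})$. Then $A=A(-1)K$, and the MAP with exponent $-A$ has the same matrices $P_x$ as $(X,J)$. In particular, every other such factorization has the form $F=-(A_*^\sharp D^{-1})(DA)$ with a constant invertible matrix $D$.
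\end{theorem}
For $N=1$ this is \cite[Thm.\ 1]{dstw}. Gluing two ratios of factors is the classical approach, and the exclusion of a linear term by its sign, as in Lemma~\ref{lem:liouville}, also appears in \cite{dstw}.

\begin{proof}
\underline{Step 1} (ascending factors): For real $\al<0$ the matrix $-A(\al)$ is a possibly defective generator. If it were singular, there would be a closed class of phases with no killing and no movement. Then $\det A\equiv0$, contrary to $\det F\not\equiv0$. So $A(\al)^{-1}=\int_0^\infty e^{-A(\al)t}\D t=\hat U(\al)$, where $U$ is the potential measure of the MAP with exponent $-A$. By domination this holds on all of $\Cneg$.

Let $P^A_x$ and $K_A$ belong to that MAP. Since its level is monotone, the strong Markov property gives
\[
\int_{(x,\infty)}e^{\al(y-x)}U(\D y)=\hat P^A_x(\al)\hat U(\al).
\]
Integration against $(1+\al)e^{-x}\D x$ yields $K_A(\al)\hat U(\al)=\hat U(-1)$, that is, $A=A(-1)K_A$. By Lemma~\ref{lem:K}, $A$ and $A^{-1}$ are moderate, and $\eps A(z-\eps)^{-1}$ is bounded as $\eps\downarrow0$ for $z\in\iR$. Also, $A(\al)/|\al|$ tends to the non-negative diagonal matrix of drifts as $\al\to-\infty$. All this applies to $A_*$ as well.

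\underline{Step 2}: Suppose that there is killing, or that passage is certain. Define $r=KA^{-1}$ on $\Cnegc\setminus Z$ and $r=LA_*^\sharp$ on $\Cposc\setminus Z$. The definitions agree on $\iR\setminus Z$ by (\ref{eq:factor}) and (\ref{eq:wh}), so $r$ is meromorphic by Lemma~\ref{lem:liouville}.

Under killing $Z$ is empty. Otherwise let $z\in Z$, and let $W$ be a limit point of $\eps A(z-\eps)^{-1}$. Then $A(z)W=0$, so $F(z)W=0$, and $K(z)W=0$ by Lemma~\ref{lem:boundary}(ii). Hence $\eps r(z-\eps)\to0$, and $r$ has no poles. As $\al\to-\infty$, $r(\al)/|\al|$ tends to $m(\{0\})U(\{0\})$. As $\al\to+\infty$, it tends to $L(+\infty)$ times the drift matrix of $A_*$. Both limits are non-negative, so $r$ is constant by Lemma~\ref{lem:liouville}. Taking $\al=-1$ gives $A=A(-1)K$.

\underline{Step 3}: In the remaining case $F(0)$ is singular and $K(0)$ is invertible. So $K_*(0)$ is singular by (\ref{eq:factor}), and passage is certain for the dual process by Lemma~\ref{lem:boundary}(ii). Step 2 applied to $F^\sharp=-A^\sharp A_*$ gives $A_*=A_*(-1)K_*$. Thus $A_*^\sharp$ is $H$ times an invertible constant matrix. Comparing (\ref{eq:factor}) with (\ref{eq:wh}), we see that $A$ is a constant matrix times $K$ on $\iR$, hence on $\Cnegc$. Again $A=A(-1)K$.

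In all cases $K_A=K$, and so $P^A_x=P_x$ for all $x\geq0$ by Lemma~\ref{lem:K} and right-continuity. The last assertion follows from $A=A(-1)K$ and (\ref{eq:wh}).
\end{proof}

Often $D$ is diagonal, in which case it only changes the speed of the ladder process in each phase. This is so if neither $A$ nor $DA$ allows a change of phase without a jump. Indeed, their off-diagonal entries then tend to $0$ as $\al\to-\infty$, while the diagonal entries of $A$ stay away from $0$. It is also so if all diagonal entries of $A$ are unbounded, since off-diagonal entries are always bounded.

In general $D$ cannot be taken diagonal. For the two-phase fluid model with slopes $\pm1$, and every $\theta\in[0,1]$,
\[
\begin{pmatrix}\al-1&1\\1&-\al-1\end{pmatrix}
=-\begin{pmatrix}1&\theta-1\\-1&1-\theta+\al\end{pmatrix}
\begin{pmatrix}\theta-\al&-\theta\\-1&1\end{pmatrix}
\]
is a factorization of the form (\ref{eq:wh}), and different values of $\theta$ are related by a non-diagonal $D$.

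\end{document}
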